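# Uniform error bounds for tensor product smoothing splines

Claude

*Autonomous unpublished manuscript*

**Abstract:** In one variable, the smoothing spline of order $m$ converges uniformly at the optimal rate whenever the design density is bounded above and below. We show that this fails for tensor product smoothing splines in every dimension $d\ge2$. For some densities arbitrarily close to the uniform one, a power of $n$ is lost, almost surely and for all smoothing parameters at once. For $m\ge2$, the worst-case exponent is exactly $(2m-1)/(4m)$, instead of $m/(2m+1)$. The optimal exponent returns if the density is Hölder continuous. A reweighted spline attains the exact minimax rate with no smoothness of the density.

## 1. Introduction

Tensor product smoothing splines underlie smoothing spline ANOVA, see [10, 19]. Their $L^2$ error has the univariate rate up to logarithms, in any dimension [13]. This paper asks whether the same is true of the uniform error, which is what confidence bands require. Under the usual assumption on the design the answer is no. We determine how much is lost and show how to recover it.

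Let $d\ge2$ and $m\ge1$, and consider the observations

$$(1.1)\qquad Y_i=f_o(X_i)+D_i,\qquad i=1,\dots,n,$$

where the $D_i$ are independent standard normals, independent of the design. The regression function has bounded mixed derivatives on $[0,1]^d$,

$$(1.2)\qquad f_o\in\mathcal F=\{f:\ \|\partial^\alpha f\|_\infty\le1\ \text{ for all }\alpha\in\{0,1,\dots,m\}^d\}.$$

The $X_i$ are independent, with a common unknown density $w$ such that

$$(1.3)\qquad 0<w_1\le w(t)\le w_2<\infty,\qquad t\in[0,1]^d.$$

Let $H$ be the space of functions whose derivatives in (1.2) lie in $L^2$. With $\|\cdot\|$ the $L^2$ norm, put

$$J(f)=\sum_{\alpha\in\{0,m\}^d}\|\partial^\alpha f\|^2,\qquad \|f\|_h^2=\|f\|^2+h^{2m}J(f).$$

The spline estimator $f^{nh}$ solves, with all $\omega_i=1$,

$$(1.4)\qquad \text{minimize}\quad \tfrac1n\sum_{i=1}^n\omega_i\,|f(X_i)-Y_i|^2+h^{2m}J(f)\quad\text{over } f\in H.$$

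For $d=1$, Eggermont and LaRiccia [8] obtained the optimal uniform rate $(n^{-1}\log n)^{m/(2m+1)}$ under (1.3), with bounds that are uniform in $h$. Condition (1.3) also suffices for least-squares splines and wavelets on full grids [12, 2], but these suffer from the curse of dimensionality. For kernel ridge regression over univariate or isotropic Hölder classes, see [20, 11], and for general kernels, see [9, 16]. Pointwise inference for smoothing spline ANOVA is studied in [3].

We also consider a reweighted spline $\tilde f^{nh}$. Let $h_*=n^{-2/5}$. Among the weights $\omega_i\ge0$ satisfying

$$(1.5)\qquad \Big|\tfrac1n\sum_{i=1}^n\omega_i\,v(X_i)^2-\|v\|^2\Big|\le n^{-1/4}\|v\|_{h_*}^2\quad\text{for all }v\in H,$$

choose those with the smallest maximum, breaking ties by the Euclidean norm. (If there are none, take $\omega_i=1$.) This is a convex problem involving only the design points. Then $\tilde f^{nh}$ solves (1.4) with these weights. Stabilizing least squares by weights is a familiar device, see, e.g., [4].

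We begin with the upper bounds. Write

$$\mathcal H_n=[\,n^{-2/5},1\,],\qquad L=\log(e/h),\qquad \Lambda_h=h^{-1}L^{d-1},$$

$$r_n=(n^{-1}\log n)^{m/(2m+1)}\,(\log n)^{(d-1)(m+1)/(2m+1)}.$$

**Theorem 1.** *Under (1.1)–(1.3), almost surely, uniformly in $h\in\mathcal H_n$ and $f_o\in\mathcal F$,*

$$\|\tilde f^{nh}-f_o\|_\infty=\mathcal O\big(h^mL^{d-1}+\sqrt{\Lambda_h\,n^{-1}\log n}\,\big).$$

*For $h^{2m+1}=n^{-1}(\log n)^{2-d}$ this is $\mathcal O(r_n)$. The rate is minimax: for each $w$ there is a $c>0$ such that, for large $n$, every estimator $\hat f$ satisfies $\sup_{f_o\in\mathcal F}\mathbb P[\,\|\hat f-f_o\|_\infty\ge c\,r_n]\ge\frac12$.*

**Theorem 2.** *Under (1.1)–(1.3), almost surely, uniformly in $h\in\mathcal H_n$ and $f_o\in\mathcal F$,*

$$(1.6)\qquad \|f^{nh}-f_o\|_\infty=\mathcal O\big(h^m\Lambda_h^{1/2}+\sqrt{\Lambda_h\,n^{-1}\log n}\,\big).$$

*If $w$ is Hölder continuous, then $h^m\Lambda_h^{1/2}$ may be replaced by $h^mL^C$ for some constant $C$.*

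The bound (1.6) is the Sobolev embedding bound, and is essentially known, see [9]. Its best rate, at $h=n^{-1/(2m)}$ for $m\ge2$, is $n^{-(2m-1)/(4m)}(\log n)^{d/2}$. For $d=1$, the factor $\Lambda_h^{1/2}$ in the bias is removed in [8]. Our main result is that for $d\ge2$ it cannot be removed.

**Main Theorem.** *Let $d\ge2$.*

(a) *For all $m\ge1$ and $\kappa>1$, there exist $\eta>0$, a density $w$ with $w_2/w_1\le\kappa$, and an $f_o\in\mathcal F$, such that almost surely, for all large $n$,*

$$\inf_{0<h\le1}\|f^{nh}-f_o\|_\infty\ \ge\ n^{-m/(2m+1)+\eta}.$$

(b) *For $m\ge2$ there is a constant $C_m$ with the following property. For all large $\kappa$, there exist a density $w$ with $w_2/w_1\le\kappa$ and an $f_o\in\mathcal F$, such that almost surely, for all large $n$,*

$$\inf_{0<h\le1}\|f^{nh}-f_o\|_\infty\ \ge\ n^{-(2m-1)/(4m)-C_m/\log\kappa}.$$

Together with (1.6), part (b) shows that the worst-case exponent under (1.3) is exactly $(2m-1)/(4m)$. Neither $w$ nor $f_o$ depends on $n$, and the infimum covers every data-driven choice of $h$. At the $L^2$-optimal $h$, the bias exceeds the random error by a power of $n$. So logarithmic undersmoothing, which is the route to confidence bands suggested in [8], does not make the bias negligible. For $m=1$ we do not determine the worst-case exponent.

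The mechanism is the following. At frequency $\nu$ in the first variable, the penalty smooths over a distance $h\nu$ in the second. A density that oscillates in a thin band can move a fixed fraction of the energy of the bias from frequency $\nu$ to frequency $\nu/M$. There it occupies a strip that is $M$ times narrower, so its height is multiplied by $c\sqrt M$. The number of times this can be repeated is of order $\log(1/h)$.

Power losses caused by bounded rough coefficients are known for elliptic equations [14] and orthogonal polynomials [6]. In [1], feature spaces on finite sets are constructed for which a bounded change of measure destabilizes least squares. We know of no earlier result of this kind for smoothing splines.

## 2. The tensor product spline estimator

Constants $c,C>0$ do not depend on $n$, $h$ or $f_o$. We write $J(f,g)$ for the bilinear form of $J$.

Let $T\ge1$ be the self-adjoint operator on $L^2(0,1)$ with quadratic form $\|g\|^2+\|g^{(m)}\|^2$. Then $J$ is the form of $A=T^{\otimes d}$. Tensorizing the univariate Sobolev inequalities shows that $CJ(v)^{1/2}$ bounds $\|\partial^\alpha v\|$ for all $\alpha$ in (1.2), as well as the Hölder norm of $v$ of order $\frac12$.

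**Lemma 1.** *For $0<h\le1$ and $v\in H$, we have $\|v\|_\infty^2\le C\Lambda_h\|v\|_h^2$.*

*Proof.* Let $(\tau_k,e_k)$ be the eigenpairs of $T$. The univariate inequality
$$\|g\|_\infty^2\le C2^j\big(\|g\|^2+2^{-2mj}\|g^{(m)}\|^2\big),$$
see [8, Section 2], gives $\sum e_k(s)^2\le C2^j$, where the sum is over $\tau_k<2^{2m(j+1)}$. Grouping the eigenfunctions of $A$ dyadically, the diagonal of the reproducing kernel for $\|\cdot\|_h$ is at most

$$C\sum_{j\in\mathbb N_0^d}\frac{2^{|j|}}{1+(h2^{|j|})^{2m}}\le C\Lambda_h,\qquad |j|=j_1+\dots+j_d.\qquad\square$$

Following [8], we compare the estimator with its continuous version, the C-spline. For a weight $w$ as in (1.3), not necessarily normalized, the bias $b=b_{wh}\in H$ of the C-spline is defined by

$$(2.1)\qquad \int w\,b\,v+h^{2m}J(b,v)=h^{2m}J(f_o,v)\quad\text{for all }v\in H.$$

Taking $v=b$ gives

$$(2.2)\qquad \|b_{wh}\|_h\le Ch^m .$$

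## 3. Design sums and random sums

We treat both estimators together. Let $(\hat f,\hat w)$ stand for either $(f^{nh},w)$ or $(\tilde f^{nh},1)$, and let $\omega_i$ be the corresponding weights.

**Lemma 2.** *Almost surely, for all large $n$, we have $\max_i\omega_i\le1/w_1$, and for all $h\in\mathcal H_n$ and $u,v\in H$,*

$$\Big|\tfrac1n\sum_i\omega_i\,u(X_i)v(X_i)-\int\hat w\,u\,v\Big|\le n^{-1/4}\|u\|_h\|v\|_h .$$

*Proof.* It suffices to take $h=h_*$ and $u=v$. We use Bernstein's inequality for operators [15], in this form. If $Z_i$ are iid nonnegative operators of rank one, with $\operatorname{tr}Z_i\le\Lambda$ and $c\le\|\mathbb EZ_1\|\le C$, then

$$\mathbb P\big[\,\|\tfrac1n\textstyle\sum_iZ_i-\mathbb EZ_1\|>s\,\big]\le C'\Lambda\exp(-c'ns^2/\Lambda),\qquad0<s\le1.$$

Let $Z_i$ represent the form $v\mapsto(\hat w/w)(X_i)\,v(X_i)^2$ on $(H,\|\cdot\|_{h_*})$. By Lemma 1 we may take $\Lambda=C\Lambda_{h_*}$, so the probabilities for $s=n^{-1/4}$ are summable. This settles the unweighted case. It also shows that the weights $1/w(X_i)$ eventually satisfy (1.5), which settles the other case. $\square$

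**Lemma 3.** *Almost surely, for large $n$, uniformly in $h\in\mathcal H_n$ and $f_o\in\mathcal F$,*

$$\|\hat f-f_o+b_{\hat wh}\|_\infty\le o(1)\,h^m+C\sqrt{\Lambda_h\,n^{-1}\log n}.$$

*Proof.* Let $Q(u,v)=\frac1n\sum_i\omega_iu(X_i)v(X_i)+h^{2m}J(u,v)$. By Lemma 2, $Q(v,v)\ge c\|v\|_h^2$. We have $\hat f-f_o=\zeta_h-b^n$, where

$$Q(b^n,v)=h^{2m}J(f_o,v),\qquad Q(\zeta_h,v)=\tfrac1n\sum_i\omega_iD_i\,v(X_i).$$

Lemma 2 and (2.2) give $\|b^n-b_{\hat wh}\|_h\le Cn^{-1/4}h^m$. Since $n^{-1/4}\Lambda_{h_*}^{1/2}\to0$, Lemma 1 yields the term $o(1)h^m$.

Let $g_t$ represent evaluation at $t$ with respect to $Q$. Given the design, $\zeta_h(t)=\frac1n\sum_i\omega_iD_ig_t(X_i)$ is centered normal, with variance at most $Cn^{-1}Q(g_t,g_t)\le C\Lambda_h/n$. The Borel–Cantelli lemma gives the required bound on any grid of polynomially many pairs $(t,h)$. Moreover,

$$J(\zeta_h)^{1/2}\le Ch^{-2m}\max_i|D_i|,\qquad J(\zeta_h-\zeta_{h'})^{1/2}\le|(h'/h)^{2m}-1|\,J(\zeta_{h'})^{1/2}.$$

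So $\zeta_h(t)$ is Hölder continuous in $(t,h)$, with a constant that is eventually at most $n^C$. Such a grid therefore suffices. $\square$

## 4. C-splines: upper bounds on the bias

Put $\lambda=h^{2m}$, and let $\mathcal C$ be the boundary of the sector $|\arg(z-\frac12)|\le\pi/(2d)$. A product of at most $d$ points of this sector has nonnegative real part. Cauchy's formula gives

$$(4.1)\qquad (1+\lambda A)^{-1}=\frac1{(2\pi \mathrm i)^d}\int_{\mathcal C^d}\frac{(z_1-T)^{-1}\otimes\dots\otimes(z_d-T)^{-1}}{1+\lambda z_1\cdots z_d}\,dz .$$

**Lemma 4.** *For $z\in\mathcal C$ and $r=|z|^{1/(2m)}$, the kernel $G_z$ of $(T-z)^{-1}$ satisfies*

$$|G_z(t,s)|\le Cr|z|^{-1}e^{-cr|t-s|},\qquad\int_0^1|\partial_s^mG_z(t,s)|\,ds\le C|z|^{-1/2}.$$

*Proof.* We use exponential weights, as in [5]. Let $\mathfrak t$ be the sesquilinear form of $T-z$, and let $N(g)^2=|z|\|g\|^2+\|g^{(m)}\|^2$. Since $|\tau-z|\ge c(\tau+|z|)$ for $\tau\ge1$, we have $|\mathfrak t(g,g)|\ge cN(g)^2$.

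Let $e(s)=\exp(\pm\varepsilon r(s-t))$. Leibniz' rule and the bounds $r^{m-k}\|g^{(k)}\|\le CN(g)$ give
$$|\mathfrak t(g/e,eg)-\mathfrak t(g,g)|\le C\varepsilon N(g)^2.$$
Fix a small $\varepsilon$ and take $g=e\,G_z(t,\cdot)$. Then

$$cN(g)^2\le|\mathfrak t(g/e,eg)|=|g(t)|\le\|g\|_\infty\le C(r/|z|)^{1/2}N(g).$$

Hence $\|g\|_\infty\le Cr/|z|$ and $\|e\,\partial_s^mG_z(t,\cdot)\|\le CN(g)\le C(r/|z|)^{1/2}$. Now use both signs in $e$, and Cauchy–Schwarz. $\square$

The logarithmic factor in the next lemma is the usual one for hyperbolic crosses [7].

**Lemma 5.** *For the uniform weight, $\|b_{1h}\|_\infty\le Ch^mL^{d-1}$.*

*Proof.* We have $b_{1h}=\lambda A(1+\lambda A)^{-1}f_o$, and in one variable

$$T(T-z)^{-1}g(t)=\int_0^1\big\{G_z(t,s)g(s)+\partial_s^mG_z(t,s)g^{(m)}(s)\big\}\,ds .$$

Apply this in each variable in (4.1). By (1.2) and Lemma 4,

$$\|b_{1h}\|_\infty\le C\int_{\mathcal C^d}\frac{\lambda\,|z_1\cdots z_d|^{-1/2}}{1+\lambda|z_1\cdots z_d|}\,|dz|\le C\int_1^\infty\frac{\lambda s^{1/2}(1+\log s)^{d-1}}{1+\lambda s}\,\frac{ds}s\le C\lambda^{1/2}L^{d-1}.\quad\square$$

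**Lemma 6.** *If $w$ is Hölder continuous of order $\beta>0$, then $\|b_{wh}\|_\infty\le Ch^mL^C$.*

*Proof.* We have $b_{wh}=b_{1h}-(w+\lambda A)^{-1}((w-1)b_{1h})$. So it suffices to show that $u=(w+\lambda A)^{-1}F$ satisfies $\|u\|_\infty\le CL^C$ when $\|F\|_\infty\le1$.

For $I\subset\{1,\dots,d\}$, let $N_I=\sup_{t_I}\|u(t_I,\cdot)\|$, the $L^2$ norm being taken in the remaining variables. These numbers are finite, and $N_\emptyset\le C$.

Fix $I\ne\emptyset$ and $t_I$, and put $w_0(s)=w(t_I,s_{I^c})$. Then $u=(w_0+\lambda A)^{-1}(F-(w-w_0)u)$, and

$$(w_0+\lambda A)^{-1}=w_0^{-1/2}(1+\lambda T^{\otimes I}\otimes B)^{-1}w_0^{-1/2},\qquad B=w_0^{-1/2}T^{\otimes I^c}w_0^{-1/2}\ge1/w_2 .$$

Use (4.1) in the variables of $I$, with $\lambda B$ in place of $\lambda$. With $r_i=|z_i|^{1/(2m)}$,

$$\big\|(1+\lambda\textstyle\prod_Iz_i\,B)^{-1}\big\|\le C\big(\lambda\prod_I|z_i|\big)^{-1/(4mL)}\le C\prod_Ir_i^{-1/(2L)}.$$

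By Lemma 4, the resulting operator-valued kernel has norm at most $C\prod_I|t_i-s_i|^{-1+1/(2L)}$. Since $u$ is continuous, it follows that

$$\|u(t_I,\cdot)\|\le C\int\prod_{i\in I}|t_i-s_i|^{-1+1/(2L)}\,\big\{1+|t_I-s_I|^\beta\,\|u(s_I,\cdot)\|\big\}\,ds_I .$$

Each factor of the product has integral $\mathcal O(L)$. Split the domain according to whether all $|t_i-s_i|\le\delta$. Where $|t_i-s_i|>\delta$, integrate first over $s_i$, using $\int\|u(s_I,\cdot)\|\,ds_i\le N_{I\setminus\{i\}}$. This gives

$$N_I\le CL^d\Big(1+\delta^\beta N_I+\delta^{-1}\sum_{i\in I}N_{I\setminus\{i\}}\Big).$$

Take $\delta=(2CL^d)^{-1/\beta}$ and use induction on the size of $I$. $\square$

## 5. A model problem

We now construct the weights that amplify the bias. In this section, constants depend only on $m$ unless stated otherwise, and all statements are uniform in a parameter $\rho\in[\frac12,1]$.

We work with functions $v(x,y)$ on $\mathbb R^2$ that are $2\pi$-periodic in $x$. Let $(\cdot,\cdot)$ and $|\cdot|_2$ be the inner product and norm of $L^2((0,2\pi),dx/\pi)$. With $\mathfrak D=\partial_x^m\partial_y^m$, put

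$$\langle u,v\rangle=\int_{\mathbb R}(u(\cdot,y),v(\cdot,y))\,dy,\qquad E(u,v)=\langle u,v\rangle+\rho^{2m}\langle\mathfrak Du,\mathfrak Dv\rangle .$$

For $v=\sum_{\xi\ge1}v_\xi(y)\cos\xi x$, the energy $E(v)=E(v,v)$ is

$$E(v)=\sum_\xi\int\big\{v_\xi^2+(\rho\xi)^{2m}|v_\xi^{(m)}|^2\big\}\,dy.$$

If $v$ contains only frequencies $\xi\ge\nu$, then the univariate Sobolev inequalities give

$$(5.1)\qquad |v(\cdot,y)|_2^2\le C\,\frac{E(v)}\nu,\qquad|v(\cdot,y)-v(\cdot,y')|_2^2\le C\,|y-y'|\,\frac{E(v)}{\nu^2}.$$

For $m\ge2$, both bounds also hold with $\nu\,\partial_yv$ in place of $v$ on the left.

Let $M\ge3$ be odd and let $K\ge1$. Fix an even, nonzero $g\in C_c^\infty(-1,1)$ with Fourier transform $\hat g\ge0$, and put
$$p(x,y)=\cos(M^Kx)\,g(y/M^K).$$
Call a bounded function $\varphi\ge-\frac12$ *admissible* if it vanishes for $|y|>M^K$ and, for each $y$, is a cosine polynomial in $x$ with even frequencies not exceeding $2M^K$. The model for (2.1) is

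$$(5.2)\qquad E(u,v)+\langle\varphi u,v\rangle=\rho^{2m}\langle\mathfrak Dp,\mathfrak Dv\rangle\quad\text{for all } v \text{ of finite energy.}$$

Let $V_\nu$ be the space of cosine series of finite energy whose frequencies are odd multiples of $\nu$. Suppose that $\nu$ divides $M^K$ and that the frequencies of $\varphi$ are even multiples of $\nu$. Then multiplication by $\varphi$ preserves the frequency class of $V_\nu$ and its orthogonal complement, so $u\in V_\nu$.

For $\varphi=0$ the solution is $u^0=\cos(M^Kx)\,g_\rho(y/M^K)$, where $\hat g_\rho(s)=\hat g(s)(\rho s)^{2m}/(1+(\rho s)^{2m})$. Hence

$$(5.3)\qquad g_\rho(0)\ge c,\qquad E(u^0)\le CM^K .$$

By (5.1), the coefficient $u_1(y)$ of $\cos x$ is always $\mathcal O(M^{K/2})$. The first proposition shows that this is nearly attained.

**Proposition 1.** *Let $m\ge2$. There is a $c_0\in(0,1)$ such that for all large odd $M$ and all $K$, there exist an admissible $\varphi$ with $0\le\varphi\le M^{3/2}$ and a point $|y_*|\le M^K$, both independent of $\rho$, for which*

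$$|u_1(y_*)|\ge c\,(c_0\sqrt M)^K .$$

*Proof.* Constants $\sigma,\varepsilon\in(0,1)$ and $B$ will be chosen in the order $\sigma$, $B$, $\varepsilon$, depending only on $m$. We descend through $\nu=M^K,M^{K-1},\dots,1$. At level $\nu$ we have a weight $\varphi\ge0$ and a point $y_0$ with these properties: the frequencies of $\varphi$ are even multiples of $\nu$; $\varphi$ vanishes for $y>y_0-\sigma\nu/2$; and the solution $u\in V_\nu$ satisfies

$$(5.4)\qquad \sup_y\big\{|u(\cdot,y)|_2+\nu\,|\partial_yu(\cdot,y)|_2\big\}\le BU,\qquad\text{where }U=|u_\nu(y_0)| .$$

By (5.1) and (5.3), this holds at level $M^K$ with $\varphi=0$ and $y_0=0$, if $B$ is large.

*The new weight.* Put $\nu'=\nu/M$, $R=\sqrt{\varepsilon M}$, $\ell=\nu'/R$ and $\mu=\varepsilon\nu=R^2\nu'$. We take $M$ so large that $R$ is large. Let $I=[y_0-\ell,y_0+\ell]$, and add to $\varphi$ the weight

$$\psi(x,y)=\frac\mu{2\ell}\,\big\{1+\operatorname{sgn}(y-y_0)\cos((\nu-\nu')x)\big\}\,\mathbb 1_I(y).$$

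Its frequencies are even multiples of $\nu'$, and $0\le\psi\le R^3\le M^{3/2}$. Equip $V_{\nu'}$ with the norm $N(v)^2=E(v)+\langle(\varphi+\psi)v,v\rangle$. The new solution is $u-z$, where $z\in V_{\nu'}$ is the Riesz representer of $v\mapsto\langle\psi u,v\rangle$.

*Reduction to one functional.* Define

$$\Delta(v)=\frac1{2\ell}\int_I\operatorname{sgn}(y-y_0)\,v_{\nu'}(y)\,dy .$$

We claim that

$$(5.5)\qquad \big|\langle\psi u,v\rangle-\tfrac12\mu\,u_\nu(y_0)\,\Delta(v)\big|\le C\sqrt{\varepsilon\mu}\;BU\,N(v).$$

Let $a(x)=u(x,y_0)$. On $I$ we have $|u(\cdot,y)-a|_2\le BU\ell/\nu\le\sqrt\varepsilon\,BU$. By Cauchy–Schwarz with the weight $\psi$, replacing $u$ by $a$ causes an error of the size allowed in (5.5). Next,

$$\langle\psi a,v\rangle=\frac\mu{2\ell}\int_I\big(a+\operatorname{sgn}(y-y_0)\,a\cos((\nu-\nu')x),\ v(\cdot,y)\big)\,dy .$$

The frequencies of $a$ are $\nu,3\nu,\dots$. So the only term of frequency below $\nu$ in the first argument is $\frac12\operatorname{sgn}(y-y_0)\,u_\nu(y_0)\cos\nu'x$. It gives the main term. The rest pairs with the frequencies $\ge\nu$ of $v$, and by (5.1) contributes at most $C\mu BU(E(v)/\nu)^{1/2}$. This proves (5.5).

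*The norm of $\Delta$ lies between $c\mu^{-1/2}$ and $C\mu^{-1/2}$.* The upper bound follows from $|\Delta(v)|\le\frac12\ell\max_I|v_{\nu'}'|$ and (5.1). For the lower bound, fix $\beta\in C_c^\infty(-1,1)$ with $\beta(s)=s$ for $|s|\le\frac12$, and take
$$v=R\cos(\nu'x)\,\beta((y-y_0)/\nu').$$
Then $\Delta(v)=\frac12$, $E(v)\le C\mu$ and $\langle\psi v,v\rangle\le2\mu$. Also $\varphi v=0$ once $M\ge2/\sigma$.

Consequently, if $B\sqrt\varepsilon$ is below a constant depending only on $m$, then (5.5) gives

$$(5.6)\qquad N(z)\le C_1\mu^{1/2}U,\qquad|\Delta(z)|\ge c_1U .$$

Here $c_1$ and $C_1$ do not depend on $\sigma$, $B$, $\varepsilon$ or $M$.

*The gain.* By (5.6), $|z_{\nu'}'|\ge2c_1RU/\nu'$ at some point of $I$. By (5.1) and (5.6),

$$|z'_{\nu'}(y)-z'_{\nu'}(y')|\le C\,(|y-y'|/\nu')^{1/2}\,RU/\nu' .$$

So we may fix $\sigma$, depending only on $m$, such that for $R\ge2/\sigma$ the derivative $z'_{\nu'}$ has constant sign and modulus at least $c_1RU/\nu'$ on $[y_0,y_0+\sigma\nu']$.

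On the other hand, $z$ is small at $y_0$. Put $z_0(x)=z(x,y_0)$. On $I$, (5.1) gives $|z(\cdot,y)-z_0|_2\le CU$. Therefore
$$\mu|z_0|_2^2=\langle\psi z_0,z_0\rangle\le2N(z)^2+C\mu U^2,$$
and so $|z_0|_2\le CU$.

Let $y_0'=y_0+\sigma\nu'$. Since $u$ has no component of frequency $\nu'$, the new amplitude is

$$U'=|z_{\nu'}(y_0')|\ge c_1\sigma RU-CU\ge c_2RU .$$

*Closing the induction.* By (5.1) and (5.6), the left side of (5.4) for $u-z$ at level $\nu'$ is at most $BU+C_2RU$. The constants $c_2$ and $C_2$ depend only on $m$. Choose $B\ge2C_2/c_2$, then $\varepsilon$ as required for (5.6), and then $M$ so large that also $R\ge B/C_2$. Then (5.4) holds at level $\nu'$.

The weight $\varphi+\psi$ vanishes for $y>y_0'-\sigma\nu'/2$, and $\varphi$ and $\psi$ have disjoint supports. All the bands and points lie in $|y|\le M^K$. After $K$ steps we obtain the proposition, with $c_0=\min(c_2\sqrt\varepsilon,\frac12)$. $\square$

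With a small weight, a single step does not increase the amplitude. Instead we let all the earlier frequencies feed each new one, through a Riesz product of the kind used by Salem and Zygmund [17].

**Proposition 2.** *Let $m\ge1$ and $0<\varepsilon\le\frac14$. There exist an odd $M$, a $\Gamma>1$ and a $c_\varepsilon>0$ such that for every $K$ there is an admissible $\varphi$, independent of $\rho$, with $|\varphi|\le2\varepsilon$ and $u_1(0)\ge c_\varepsilon\Gamma^K$.*

*Proof.* Let $k$ have Fourier transform $1/(1+(\rho s)^{2m})$. It is even and continuous, decays exponentially, and $k(0)>0$. Fix $\sigma\le\frac12$ such that $\beta=\int_\sigma^{2\sigma}k\ge\beta_0>0$ for all $\rho$. Choose $r,\tau>0$ and $\Gamma$ with

$$r^2+\tau^2=1,\qquad1<\Gamma<r+\tfrac12\varepsilon\beta_0\tau .$$

Let $\nu_j=M^{K-j}$ and $I_j=[\sigma\nu_j,2\sigma\nu_j]$. For $1\le j\le K$ put

$$s_j(x)=\operatorname{Im}\prod_{i=0}^{j-1}\big(1+\mathrm i\,\tau r^{j-1-i}\cos\nu_ix\big),\qquad\psi_j=-\varepsilon\,s_j(x)\cos(\nu_jx)\,\mathbb 1_{I_j}(y).$$

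Then $|s_j|\le\sqrt e<2$. The frequencies of $s_j$ are odd multiples of $\nu_{j-1}$, and its coefficient of $\cos\nu_ix$ is $\tau r^{j-1-i}$. The weight $\varphi^j=\psi_1+\dots+\psi_j$ is admissible and bounded by $2\varepsilon$. Its solution $u^j$ lies in $V_{\nu_j}$. We take $\varphi=\varphi^K$.

Write $z^0=u^0$ and $z^j=u^j-u^{j-1}$. Put $e_j=(E(z^j)/\nu_j)^{1/2}$ and $\bar e_j=e_0+\dots+e_j$. Let $a_j=u^j(\cdot,0)$, and let $\mu_j=\frac12(s_j,a_{j-1})$ be the mean of $s_ja_{j-1}$. Note that $|\mu_j|\le C\bar e_{j-1}$. We compare $z^j$ with

$$\zeta^j=\varepsilon\mu_j\cos(\nu_jx)\,(k*\mathbb 1_{[\sigma,2\sigma]})(y/\nu_j),$$

which solves $E(\zeta^j,v)=\varepsilon\mu_j\langle\cos(\nu_jx)\mathbb 1_{I_j},v\rangle$. The difference $z^j-\zeta^j$ solves (5.2) with weight $\varphi^j$ and right side $\langle F_1+F_2,v\rangle$, where

$$F_1=-\psi_j(u^{j-1}-a_{j-1})-\varphi^{j-1}\zeta^j,\qquad F_2=\varepsilon(s_ja_{j-1}-\mu_j)\cos(\nu_jx)\mathbb 1_{I_j}-\psi_j\zeta^j .$$

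We have $\langle F_1,F_1\rangle\le C\nu_j\bar e_{j-1}^2/M$. For the first term of $F_1$ this follows from (5.1), applied to each $z^i$. For the second it follows from the decay of $k$, because $\varphi^{j-1}$ is supported in $y\ge\sigma M\nu_j$.

The function $F_2$ is supported in $I_j$, has frequencies at least $M\nu_j/3$, and satisfies $|F_2(\cdot,y)|_2\le C\bar e_{j-1}$. By (5.1), $\langle F_2,v\rangle^2\le C\nu_j\bar e_{j-1}^2E(v)/M$.

Hence $E(z^j-\zeta^j)\le C\nu_j\bar e_{j-1}^2/M$, and so

$$(5.7)\qquad e_j\le C|\mu_j|+CM^{-1/2}\bar e_{j-1},\qquad|a_j-a_{j-1}-\varepsilon\beta\mu_j\cos\nu_jx|_2\le CM^{-1/2}\bar e_{j-1}.$$

Put $U_0=g_\rho(0)$, $U_j=\varepsilon\beta\mu_j$, $W_j=\sum_{i\le j}r^{j-i}U_i$ and $\delta_j=M^{-1/2}\sum_{i<j}\bar e_i$. By (5.7), $|a_j-\sum_{i\le j}U_i\cos\nu_ix|_2\le C\delta_j$. It follows that

$$(5.8)\qquad \mu_{j+1}=\tfrac12\tau W_j+\mathcal O(\delta_j),\qquad W_{j+1}=\big(r+\tfrac12\varepsilon\beta\tau\big)W_j+\mathcal O(\delta_j).$$

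By (5.3), $W_0\ge c$ and $e_0\le C_3W_0$ for a large constant $C_3$. Suppose that $W_i\ge\Gamma W_{i-1}$ and $e_i\le C_3W_i$ for $1\le i\le j$. Then
$$\delta_j\le\delta_{j+1}\le C_3(1-1/\Gamma)^{-2}M^{-1/2}W_j.$$
If $M$ is large, depending on $\varepsilon$, then (5.7) and (5.8) give both hypotheses for $j+1$. Finally,
$$u^K_1(0)=U_K+\mathcal O(\delta_K)\ge\tfrac14\varepsilon\beta_0\tau W_{K-1}\ge c_\varepsilon\Gamma^K.\qquad\square$$

## 6. C-splines: lower bounds on the bias

We place one copy of the model in the cube for each dyadic range of $h$. Fix $M$ as in Proposition 1 or 2; in the second case put $y_*=0$. Fix $\theta\in(0,1)$. Constants may now depend on these choices.

For large integers $N$, say $N\ge N_0$, let $K=\lfloor\theta N/\log_2M\rfloor$, and define $q_1,q_2$ by

$$q_1q_2=2^N,\qquad q_2/q_1=M^K .$$

Then $q_1\ge2^{(1-\theta)N/2}$. Let $\varphi_N$ and $p_N$ be the functions $\varphi$ and $p$ of Section 5 in the coordinates

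$$x=q_1t_1,\qquad y=q_2(t_2-1/N).$$

They are supported in $|t_2-1/N|\le1/q_1$. For $N_0$ large, this set lies in the middle half of the strip $\Sigma_N=\{|t_2-1/N|\le1/(8N^2)\}$. These strips are disjoint. Define

$$(6.1)\qquad \bar w=1+\sum_{N\ge N_0}\varphi_N,\qquad w=\bar w\Big/\int\bar w,\qquad f_o=c_*\sum_{N\ge N_0}2^{-mN}p_N .$$

Since $|\partial^\alpha p_N|\le Cq_2^{\alpha_1}q_1^{\alpha_2}\le C2^{mN}$, we have $f_o\in\mathcal F$ for a small $c_*>0$.

**Lemma 7.** *Let $h=\rho2^{-N}$, with $N\ge N_0$ and $\rho\in[\frac12,1]$, and let $\delta=(M^K/q_1)^{1/2}$. Then, with $u$ the solution of (5.2),*

$$\|b_{\bar wh}\|_\infty\ge c\,h^m\big(|u_1(y_*)|-CN^C\delta\big).$$

*Proof.* The functions in (6.1) depend only on $(t_1,t_2)$, and $T1=1$. So $b=b_{\bar wh}$ is the solution of the two-dimensional problem, and we may take $d=2$.

*The Green's function.* Let $\gamma\in V_1$ solve $E(\gamma,v)+\langle\varphi\gamma,v\rangle=v_1(y_*)$ for all $v$. Then $E(\gamma)\le C$, and by symmetry

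$$(6.2)\qquad u_1(y_*)=\rho^{2m}\langle\mathfrak Dp,\mathfrak D\gamma\rangle .$$

Bernstein's inequality for trigonometric polynomials gives $|\partial_x^k\varphi|\le CM^{kK}$. Differentiating the equation for $\gamma$ in $x$, we get inductively $E(\partial_x^k\gamma)\le CM^{2kK}$ for $k\le m$. At each frequency $\xi$, the energy controls $\xi^{2k}\int|\gamma_\xi^{(k)}|^2$ for $k\le m$. Therefore

$$\langle\partial^\alpha\gamma,\partial^\alpha\gamma\rangle^{1/2}\le CM^{K(\alpha_1-\alpha_2)_+},\qquad\alpha_1,\alpha_2\le m .$$

Let $\mathfrak g(t)=q_2\,\gamma(x,y)$, and write $\mathfrak D_t=\partial_1^m\partial_2^m$. Changing variables gives $\|\partial^\alpha\mathfrak g\|\le Cq_2^{1/2}q_1^{\min\alpha}q_2^{\max\alpha}$ on the unit square. Since $\delta=q_2^{1/2}/q_1$,

$$(6.3)\qquad h^m\|\partial^\alpha\mathfrak g\|\le C\delta\qquad\text{for }\alpha\ne(m,m).$$

With $t_*=1/N+y_*/q_2$, the equation for $\gamma$ becomes

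$$(6.4)\qquad \int(1+\varphi_N)\,\mathfrak g\,v+h^{2m}\int\mathfrak D_t\mathfrak g\,\mathfrak D_tv=\int\cos(q_1t_1)\,v(t_1,t_*)\,dt_1 ,$$

for all $v\in H$ with compact support in the open square.

*Cutting off.* Let $\chi=\chi_1(t_1)\chi_2(t_2)$. Here $\chi_1\in C_c^\infty(0,1)$ is fixed, nonnegative, and has integral $1$. The smooth function $\chi_2$ is supported in $\Sigma_N$ and equals $1$ on its middle half. The derivatives of $\chi$ that occur below are $\mathcal O(N^C)$.

We claim that for $v\in H$, both $J(v,\chi\mathfrak g)$ and $\int\mathfrak D_t(\chi v)\,\mathfrak D_t\mathfrak g$ are equal to

$$(6.5)\qquad \int\chi\,\mathfrak D_tv\,\mathfrak D_t\mathfrak g+\mathcal O\big(N^C\delta\,h^{-m}J(v)^{1/2}\big).$$

For the first, every remaining term in Leibniz' rule contains some $\partial^\alpha\mathfrak g$ with $\alpha\ne(m,m)$, so (6.3) applies. For the second, every remaining term has fewer than $m$ derivatives on $v$ in some variable. Integrate by parts once in that variable, and then use (6.3).

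Now take $v=\chi\mathfrak g$ in (2.1) and $v=\chi b$ in (6.4). On the support of $\chi$ we have $\bar w=1+\varphi_N$ and $f_o=c_*2^{-mN}p_N$. Also $J(b)\le C$ by (2.2). So (6.5), applied to $b$ and to $f_o$, yields

$$\int\chi_1\cos(q_1t_1)\,b(t_1,t_*)\,dt_1=c_*2^{-mN}\int\chi_1(t_1)F(q_1t_1)\,dt_1+\mathcal O(N^C\delta h^m),$$

where $F(x)=\rho^{2m}\int\mathfrak Dp\,\mathfrak D\gamma\,dy$.

The function $F$ is periodic, with mean $\frac12u_1(y_*)$ by (6.2). By Cauchy–Schwarz, the mean of $|F|$ is at most $CM^{K/2}\le Cq_2^{1/2}$. As $\chi_1$ varies by $\mathcal O(1/q_1)$ over a period, the integral on the right is $\frac12u_1(y_*)+\mathcal O(\delta)$. The left side is at most $\|b\|_\infty$ in modulus. $\square$

**Theorem 3.** *There exist a density $w$ with $w_2/w_1\le\kappa$ and an $f_o\in\mathcal F$ such that*

$$(6.6)\qquad \|b_{wh}\|_\infty\ge c\,h^{m-a}\qquad\text{for all }0<h\le1,$$

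*in each of the following cases:*

(a) *$m\ge1$ and $\kappa>1$, for some $a\in(0,\frac14]$;*

(b) *$m\ge2$ and $\kappa$ large, for $a=\frac12-C/\log\kappa$, with $C$ depending only on $m$.*

*Proof.* We use (6.1). With $Z=\int\bar w$ we have $b_{wh}=b_{\bar w,Z^{1/(2m)}h}$. Moreover, $\|b_{wh}\|$ is continuous in $h$, and it is positive because $f_o\neq0$. So it suffices to bound $b_{\bar wh}$ from below for small $h$.

(a) Use Proposition 2 with $(1+2\varepsilon)/(1-2\varepsilon)\le\kappa$, and take $\theta=\frac14$. Then $\delta\le2^{-N/16}$, while $\Gamma^K\ge c2^{aN}$ for some $a\in(0,\frac14]$. Apply Lemma 7.

(b) Use Proposition 1, with $M$ the largest odd integer such that $1+M^{3/2}\le\kappa$. Write $c_0=M^{-\eta}$, so that $\eta\le C/\log\kappa$, and take $\theta=1-8\eta$. Then

$$|u_1(y_*)|\ge c\,M^{K/2}2^{-\eta N},\qquad\delta\le M^{K/2}2^{-2\eta N}.$$

Since $M^K\ge2^{\theta N}/M$, Lemma 7 gives (6.6) with $a=\frac12-5\eta$. $\square$

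## 7. Uniform error bounds

*Proof of Theorem 2.* Combine Lemma 3 with (2.2) and Lemma 1. If $w$ is Hölder continuous, use Lemma 6 instead. $\square$

*Proof of Theorem 1.* The upper bound follows from Lemmas 3 and 5.

For the lower bound, choose $N$ with $2^{(2m+1)N}\asymp n(\log n)^{d-2}$. Let $\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put

$$F(t)=2^{-mN}\sum_j\prod_{i=1}^d\psi(2^{j_i}t_i).$$

The sum is over all $j\in\mathbb N^d$ with $|j|=N$ and $\min_ij_i\ge N/(2d)$. It has $\asymp N^{d-1}$ terms, so $F(0)\asymp r_n$.

The derivatives of order $(m,\dots,m)$ of the terms are bounded and have essentially disjoint supports. Every other derivative in (1.2) is $\mathcal O(N^{d-1}2^{-N/(2d)})$. The supports of the terms $j$ and $j'$ meet in a set of measure $\mathcal O(2^{-N-\|j-j'\|_1/2})$. Hence

$$n\|F\|^2\le CnN^{d-1}2^{-(2m+1)N}\le CN .$$

For small $\epsilon$ and large $N$, the class $\mathcal F$ contains at least $2^{N/(4d)}$ translates of $\epsilon F$ with disjoint supports. They are at uniform distance at least $\epsilon F(0)$ from each other and from $0$. Their Kullback–Leibler divergences from $f_o=0$ are at most $Cw_2\epsilon^2N$. For small $\epsilon$, the claim follows from Fano's method [18, Theorem 2.5]. $\square$

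*Proof of the Main Theorem.* Take $w$, $f_o$ and $a$ from Theorem 3, and define $h_n$ by

$$h_n^{2m+1-2a}=n^{-1}(\log n)^{d+1}.$$

Since $2m+1-2a\ge\frac52$, we have $h_n\in\mathcal H_n$ for large $n$. We show that almost surely, for large $n$,

$$(7.1)\qquad \inf_{0<h\le1}\|f^{nh}-f_o\|_\infty\ge c\,(nh_n)^{-1/2}.$$

First let $h\ge h_n$. The bound in Lemma 3 is then $o(h^{m-a})$, uniformly in $h$. By (6.6), the error is at least $c\,h_n^{m-a}\ge c\,(nh_n)^{-1/2}$.

Next let $h\le h_n$. On $\mathbb R^n$, use the norm $|y|_n^2=\frac1n\sum_iy_i^2$. Let $P$ represent the quadratic form $y\mapsto\min\{J(v):v(X_i)=y_i\text{ for all }i\}$. The vector of fitted values is $S_hY$, where $S_h=(1+h^{2m}P)^{-1}$. Also $|(1-S_h)f_o|_n^2\le h^{2m}J(f_o)$.

Let $k=\lfloor c/h_n\rfloor$ with $c$ small. By Lemma 2, every $v$ in the span of $\cos(\pi jt_1)$, $0\le j<k$, satisfies

$$h_n^{2m}J(v)\le\tfrac12w_1\|v\|^2\le|v|_n^2 .$$

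By the min–max principle, $P$ has $k$ orthogonal eigenvectors with eigenvalues at most $h_n^{-2m}$. Let $\Pi$ be the projection onto their span. It depends only on the design. For all $h\le h_n$,

$$\|f^{nh}-f_o\|_\infty\ge|S_hD|_n-Ch_n^m\ge\tfrac12|\Pi D|_n-Ch_n^m .$$

Given the design, $n|\Pi D|_n^2$ is chi-squared with $k$ degrees of freedom. So it is at least $k/2$ for all large $n$, almost surely. Since $a>0$, we have $h_n^m=o((nh_n)^{-1/2})$, and (7.1) follows.

Up to a power of $\log n$, the right side of (7.1) is $n^{-e(a)}$, where

$$e(a)=\frac12-\frac1{2(2m+1-2a)} .$$

This function is Lipschitz and strictly decreasing on $[0,\frac12]$, with $e(0)=m/(2m+1)$ and $e(\frac12)=(2m-1)/(4m)$. The two cases of Theorem 3 now give (a) and (b). $\square$
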